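\documentclass[12pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\sloppy

\begin{center}
{\Large\textbf{Breakdown of the Kimeldorf--Wahba correspondence for \textit{constrained} interpolation: the exact smoothness threshold}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\noindent\textbf{Abstract}\\
A Gaussian process is commonly conditioned on monotonicity or convexity by imposing the constraint at $N$ knots. The mode of the resulting posterior is known to converge to the optimal constrained interpolant in the Reproducing Kernel Hilbert Space. We study the posterior itself. For a Mat\'ern kernel of smoothness $\nu$, in any dimension and for any quasi-uniform knots, it has a nondegenerate limit if and only if $\nu>k$, where $k=1$ for monotonicity and $k=2$ for convexity. For $\nu\le k$, the critical value included, it collapses onto its mean with exponentially small tails, although the number of observations is fixed. For $\nu<k$, and for other rough priors such as those behind linear and cubic splines, this mean is asymptotically independent of the kernel. In dimension one it converges to a maximum entropy interpolant that depends on the density of the knots, and a neighbourhood of the optimal interpolant can have exponentially small posterior probability.
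\bigskip

\noindent\textbf{Keywords: correspondence; inequality constraints; Gaussian process; Mat\'ern kernel; discretization invariance; Pr\'ekopa--Leindler inequality}
\bigskip

\noindent\textbf{AMS Classification: 60G15, 62F15, 41A29, 60F10}

\section{Introduction}

Let $y$ be an unknown function on $X=[0,1]^d$ of which $n$ exact values $y(x^{(i)})=y_i$ are available, and let $\cI$ be the set of functions taking these values. Choose as prior a centered Gaussian process (GP) $Y$ with covariance $K$ and Reproducing Kernel Hilbert Space (RKHS) $H$. By the correspondence of Kimeldorf and Wahba \cite{KW}, the posterior mean is the element of smallest norm in $H\cap\cI$.

Suppose that $y$ is also known to lie in a set $\cC$ of bounded functions that are monotone, or convex. The deterministic estimator is then the solution $h_{opt}$ of
\begin{equation}\tag{$P$}
\min_{h\in H\cap\cC\cap\cI}\|h\|_H^2 .
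\end{equation}
Its Bayesian counterpart should be the law of $Y$ given $Y\in\cC\cap\cI$. In practice one imposes the constraint at $N$ knots and works with a truncated normal distribution $\PP_N$ (see e.g.\ \cite{LL,BLR}). Bay, Grammont and Maatouk \cite{BGM} proved for $d=1$ that the mode of $\PP_N$ converges to $h_{opt}$, and on this basis they interpret $h_{opt}$ as the most likely function under the posterior. Their theorem has been extended to noisy data \cite{BG} and to several variables \cite{BLR}.

These results concern the mode. They do not say whether $\PP_N$ converges, whether the limit is independent of the knots, or whether it is related to $h_{opt}$. The difficulty is that the event $Y\in\cC$ can have probability zero. This already happens in the classical cases of monotone linear splines and convex cubic splines.

The aim of this paper is to answer these questions. Put $k=1$ for monotonicity and $k=2$ for convexity, and let $K$ be a Mat\'ern kernel of smoothness $\nu$. The following statements hold in every dimension, for all quasi-uniform knots.
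\begin{itemize}
\item If $\nu>k$, then $\PP_N$ converges to a nondegenerate law that does not depend on the knots (Proposition~\ref{smooth}). This is the elementary case.
\item If $\nu\le k$, then $\PP_N$ collapses: it gives mass at least $1-e^{-cN}$ to any fixed $L^1$ neighbourhood of its mean (Theorem~\ref{collapse}). This is the main result.
\item If $\nu<k$, the posterior mean is asymptotically the barycenter of the polytope of feasible knot values, whatever the kernel (Theorem~\ref{forget}). This holds for a large class of nonstationary kernels too.
\end{itemize}
For $d=1$ we identify the limit in the last case (Theorem~\ref{dimone}). With the cubic spline prior it is in general not $h_{opt}$, even when the unconstrained spline is already convex.

The closest result on convergence of the posterior is due to Jensen \cite{J}. He proves it for a spectral discretization in dimension one, under conditions that read $\nu>k$ for Mat\'ern kernels. Zhou, Ray, Pati and Bhattacharya \cite{Z} show that truncated normal priors push their marginals away from the boundary as the dimension grows. Lassas and Siltanen \cite{LS} found that the mode and the mean behave differently under refinement for the total variation prior. For independent coordinates, limits of Bayes estimators are related to maximum entropy by Gamboa and Gassiat \cite{GG}. To our knowledge, the behaviour of $\PP_N$ for $\nu\le k$ had not been determined.

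We borrow from the theory of random surfaces the idea of comparing a partition function with a product of local ones (see \cite{S}, and \cite{NS} for concave functions). In that theory, concentration is usually deduced from the existence and strict convexity of a surface tension. For irregular knots a surface tension need not exist, and at $\nu=k$ the Gaussian interaction survives at the scale of the knots. We use a direct argument instead. From two distinct feasible functions $f$ and $g$ we build a third one of the form $(f+g)/2+\varepsilon\varphi(f-g)^2$, and we show that its neighbourhood gains posterior mass on the exponential scale.

Section~\ref{sec2} sets the notation and treats smooth processes. The rough and critical cases are proved in Section~\ref{sec3}. Section~\ref{sec4} works out two examples.

\section{The natural posterior for smooth Gaussian processes}\label{sec2}

Fix $k\in\{1,2\}$. A function \emph{has the shape} if it is nondecreasing in each variable ($k=1$), or convex ($k=2$). Given $a<b$, put
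\[
\cC=\{f:X\to[a,b]\ :\ f\text{ has the shape}\},\qquad \cA=\cC\cap\cI .
\]
We write $D^kf$ for the gradient or the Hessian, and $\Lambda$ for the open cone of positive vectors or of positive definite matrices. The order defined by its closure is $\succeq$, and $\e$ is the vector $(1,\dots,1)$ or the identity matrix. We set $q_A(x)=A\cdot x$ if $k=1$ and $q_A(x)=x^\top Ax/2$ if $k=2$. If $f$ has the shape, then $\mu_f=\sum_j\partial_j^kf$ is a nonnegative measure.

The set $\Delta_N\subset X$ consists of the $n\ge0$ data points and of $N$ free knots, and $\ell=N^{-1/d}$. The sets $\Delta_N$ need not be nested, and $N$ may run through any infinite set of integers. We assume throughout:
\begin{itemize}
\item[(H1)] Each data point is an interior point or a vertex of $X$. Some $f_0\in C^\infty(X)\cap\cI$ satisfies $a<f_0<b$ and $D^kf_0\in\Lambda$ on $X$.
\item[(H2)] For some $c_*>0$, the points of $\Delta_N$ are at least $c_*\ell$ apart, and every point of $X$ is within $\ell/c_*$ of $\Delta_N$.
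\end{itemize}

Let $P_N=\{f|_{\Delta_N}:f\in\cA\}$, a convex subset of $\R^N$ once the data coordinates are dropped. The \emph{posterior} $\PP_N$ is obtained by conditioning $Y$ on the data and then on the event $Y|_{\Delta_N}\in P_N$. Under $\PP_N$ the vector of knot values has density proportional to
\begin{equation}\label{density}
\exp\bigl(-\tfrac12\|v\|_N^2\bigr)\,1_{P_N}(v),\qquad
\|v\|_N=\min\{\|g\|_H: g|_{\Delta_N}=v\}.
\end{equation}
Let $Y^N\in\cA$ be any measurable extension of $Y|_{\Delta_N}$, and let $\bar y_N$ be its posterior mean, the Bayes estimator. If $d=1$ and $0,1\in\Delta_N$, one can take the piecewise linear interpolant. The model is then the one in \cite{BGM}.

We use two standard facts.
\begin{itemize}
\item[(F1)] $\cC$ is compact in $L^1(X)$. If $f_m\to f$ in $L^1$ within $\cC$, and $x_m$ tends to an interior continuity point $x$ of $f$, then $f_m(x_m)\to f(x)$.
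\item[(F2)] A function with the shape has a Taylor expansion of order $k$ at almost every point. The coefficient $D^kf(x)$ is the density of the absolutely continuous part of the distributional derivative (see \cite{CC} and \cite[Chapter 6]{EG}).
\end{itemize}
From now on $D^kf(x)$ denotes this coefficient. The pointwise upper limit of a sequence in $\cA$ belongs to $\cA$, so $\cA$ is compact too. By (F1), two elements of $\cC$ that agree on $\Delta_N$ are uniformly close in $L^1$ for large $N$. The choice of the extension $Y^N$ is therefore immaterial.

The Mat\'ern kernel of smoothness $\nu>0$ is the stationary kernel with spectral density proportional to $(\theta^{-2}+|\omega|^2)^{-\nu-d/2}$, where $\theta>0$. Its RKHS is the Sobolev space $H^{\nu+d/2}$.

\begin{prop}\label{smooth}
Let $K$ be a Mat\'ern kernel with $\nu>k$, and let $\gamma$ be the law of $Y$ given the data. Then $\gamma(\cC)>0$, and $\PP_N$ converges in total variation to $\gamma(\,\cdot\mid\cC)$.
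\end{prop}

\begin{proof}
The paths of $Y$ are of class $C^k$, and the support of $\gamma$ in $C^k(X)$ contains $H\cap\cI$. It therefore contains $f_0$. A neighbourhood of $f_0$ lies in $\cC$, so $\gamma(\cC)>0$.

If $Y\in\cA$, then $Y|_{\Delta_N}\in P_N$ for every $N$. Conversely, suppose that this holds for infinitely many $N$. By (F1), $Y$ agrees almost everywhere with an element of $\cC$, and so $Y\in\cC$ by continuity. The indicators of the conditioning events thus converge $\gamma$-almost surely to $1_\cC$, and dominated convergence finishes the proof.
\end{proof}

The same proof applies to boundedness constraints alone, for every $\nu>0$.

\section{The main result}\label{sec3}

In this section the kernel satisfies one of the following assumptions.
\begin{itemize}
\item[(R)] \emph{Rough case.} $H$ contains $H^r(X)$ for some $r$ with $d/2<r<k+d/2$.
\item[(Cr)] \emph{Critical case.} $K$ is a Mat\'ern kernel with $\nu=k$. We then put $r=k+d/2$ and regard $H$ as a space of functions on $\R^d$.
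\end{itemize}
Mat\'ern kernels with $\nu<k$ satisfy (R). In both cases $\|g\|_H\le C\|g\|_{H^r}$, by the closed graph theorem. Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $d,k,K,a,b,c_*$ and $f_0$. Terms written $O(1)$ or $o(N)$ refer to $N\to\infty$ with all other parameters fixed.

\subsection{Local approximation of the posterior}

We measure every knot value in units of $\ell^k$. Volumes, integrals and entropies refer to this normalization of Lebesgue measure. For an $L^1$ ball $V\subset\cA$, put
\[
P_N(V)=\{f|_{\Delta_N}:f\in V\},\qquad
Z_N(V)=\int_{P_N(V)}e^{-\|v\|_N^2/2}\,dv,\qquad Z_N=Z_N(\cA).
\]
By \eqref{density}, $\PP_N(Y^N\in V)\le Z_N(V)/Z_N$.

To move knot values one at a time we use the bumps $b_t(x)=\ell^k\psi((x-t)/\ell)$, $t\in\Delta_N$. Here $\psi$ is smooth, supported in the ball $B(0,c_*/3)$, and $\psi(0)=1$. The bumps have disjoint supports, so
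\begin{equation}\label{bump}
\Bigl|D^k\sum_t\xi_tb_t\Bigr|\le C\max_t|\xi_t|,\qquad
\Bigl\|\sum_t\xi_tb_t\Bigr\|_H^2\le C\ell^{\,d+2k-2r}\sum_t\xi_t^2\le C\sum_t\xi_t^2 .
\end{equation}
The second bound follows by interpolating between Sobolev norms of integer order.

Fix $0<\eta<1/4$ and an open cube $Q\subset X$ of side $\varrho$ that contains no data point. Let $Q'$ and $Q''$ be the concentric open cubes of sides $(1-\eta)\varrho$ and $(1-2\eta)\varrho$. Let $n_Q$ be the number of knots in $Q''$. For large $N$ we have $cN|Q|\le n_Q\le CN|Q|$. For $A\in\Lambda$ put
\[
W_Q(A)=\{w:\R^d\to\R\ :\ w=0\text{ outside }Q',\ q_A+w\text{ has the shape}\}.
\]
Whenever $w$ has compact support in $Q$ and $q_A+w$ has the shape,
\begin{equation}\label{wbound}
|w|\le C|A|\varrho^k,\qquad \mu_{q_A+w}(Q)=\mu_{q_A}(Q)\le C|A|\,|Q| .
\end{equation}
The first bound comes from comparison with the values outside $Q$, and the second from integration by parts.

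We define a local energy $E_Q(u;A)$ for vectors $u$ indexed by $\Delta_N\cap Q''$.
\begin{itemize}
\item In case (R), it is $0$ if $u$ is the restriction of some $w\in W_Q(A)$, and $+\infty$ otherwise.
\item In case (Cr), it is the infimum of $\|g\|_H^2$ over the $g\in H$ that vanish outside $Q'$, restrict to $u$, and agree on $\Delta_N$ with some $w\in W_Q(A)$.
\end{itemize}
The local free energy is
\[
F_Q(A)=\log\int e^{-E_Q(u;A)/2}\,du .
\]
It is finite for large $N$, by \eqref{bump} and \eqref{wbound}.

We shall use the Pr\'ekopa--Leindler inequality \cite{P}: if nonnegative measurable functions on $\R^m$ satisfy $\phi(\frac{x+y}2)^2\ge\phi_0(x)\phi_1(y)$, then $(\int\phi)^2\ge\int\phi_0\int\phi_1$. We also use its consequence that marginals of log-concave functions are log-concave.

\begin{prop}\label{local}
The following hold for large $N$.
\begin{itemize}
\item[(i)] $F_Q$ is nondecreasing and concave on $\Lambda$. For $t>0$,
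\begin{equation}\label{scaling}
\int e^{-t^2E_Q(u;A)/2}\,du=t^{-n_Q}e^{F_Q(tA)} .
\end{equation}
In particular, $F_Q(tA)\ge F_Q(A)+n_Q\log t$ for $t\le1$.
\item[(ii)] If $\alpha_0,\alpha_1\in[\frac14,\frac34]$ and $\alpha_0+\alpha_1=1$, then
\[
F_Q(\alpha_0A_0+\alpha_1A_1)\ge\tfrac12F_Q(A_0)+\tfrac12F_Q(A_1)-2(\alpha_0-\alpha_1)^2n_Q .
\]
\item[(iii)] For each $R$ there is $c_R>0$, independent of $Q$, $\eta$ and $N$, such that
\[
F_Q(A+\kappa\e)\ge F_Q(A)+c_R\,\kappa\, n_Q\qquad(|A|\le R,\ 0\le\kappa\le R).
\]
\end{itemize}
\end{prop}

\begin{proof}
(i) We have $W_Q(A)+W_Q(A')\subset W_Q(A+A')$ and $W_Q(tA)=tW_Q(A)$, and $W_Q(A)$ increases with $A$. Hence $E_Q^{1/2}$ is subadditive and positively homogeneous in $(u,A)$, and nonincreasing in $A$. In particular $E_Q$ is jointly convex, so $F_Q$ is concave. The substitution $u\mapsto tu$ gives \eqref{scaling}.

(ii) Put $\vartheta=\alpha_0-\alpha_1$ and $\beta_i=\alpha_i/\sqrt{1+\vartheta^2}$. Then $\beta_i\le\alpha_i$ and $\beta_0^2+\beta_1^2=1/2$. Writing $E_i=E_Q(u_i;A_i)$, we get
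\[
E_Q(\beta_0u_0+\beta_1u_1;\alpha_0A_0+\alpha_1A_1)\le\bigl(\beta_0E_0^{1/2}+\beta_1E_1^{1/2}\bigr)^2\le\tfrac12(E_0+E_1).
\]
Apply the Pr\'ekopa--Leindler inequality in the variables $2\beta_0u_0$ and $2\beta_1u_1$. The Jacobians contribute
\[
\frac{n_Q}2\log(4\beta_0\beta_1)=\frac{n_Q}2\log\frac{1-\vartheta^2}{1+\vartheta^2}\ge-2\vartheta^2n_Q .
\]

(iii) We raise a sparse random set of knots so much that the changes can be detected. The entropy gained then exceeds the energy spent.

Place $m\ge cn_Q$ disjoint cubic cells of side $L\ell$ in the concentric half of $Q$, where $L$ is a large constant. By (H2), the $j$th cell contains a knot $t_j$ and other knots $t_{j,i}$ with the following property. If $k=1$, there is just one of them, it satisfies $t_{j,1}\ge t_j$ coordinatewise, and we set $\theta_{j,1}=1$. If $k=2$, then $t_j$ is a convex combination $\sum_i\theta_{j,i}t_{j,i}$. The functional
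\[
\lambda_j(f)=\ell^{-k}\Bigl(\sum_i\theta_{j,i}f(t_{j,i})-f(t_j)\Bigr)
\]
is nonnegative on functions with the shape, and it vanishes on polynomials of degree less than $k$. Lemma~\ref{osc} of Section~\ref{tech} gives $\lambda_j(f)\le C\ell^{-d}\mu_f(B(t_j,C\ell))$. By \eqref{wbound}, there is $M=M(R)$ such that
\[
\sum_j\lambda_j(q_A+w)\le Mm/2\qquad(w\in W_Q(A),\ |A|\le R).
\]

Let $U$ have density $\exp(-E_Q(u;A)/2-F_Q(A))$, and put $\Xi_j=\lambda_j(q_A+U)\ge0$. At least half of the $\Xi_j$ are smaller than $M$. Let $\zeta_1,\dots,\zeta_m$ be independent Bernoulli variables of mean $p$, independent of $U$, and put
\[
U'=U+M\sum_j(\zeta_j-p)\,b_{t_j}.
\]
The event $D_j=\{\Xi_j-M\zeta_j<0\}=\{\zeta_j=1,\ \Xi_j<M\}$ is determined by $U'$, and it forces $\zeta_j=1$. Write $\mathsf h$ for differential entropy and $\mathsf I$ for mutual information. Since the $\zeta_j$ are independent,
\[
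\mathsf h(U')-\mathsf h(U)=\mathsf I(\zeta;U')\ge\sum_j\mathsf I(\zeta_j;1_{D_j})\ge\sum_j\PP(D_j)\log\frac1p\ge\frac{mp}2\log\frac1p .
\]
Let $\kappa_0=R+CM$. By \eqref{bump}, adding the bumps to an element of $W_Q(A)$ gives an element of $W_Q(A+\kappa_0\e)$. Their coefficients are centered given $U$, so the cross term in the energy has mean zero, and
\[
\EE\,E_Q(U';A+\kappa_0\e)\le\EE\,E_Q(U;A)+CM^2pm .
\]
The Gibbs variational principle, which is an equality for $U$, now gives
\[
F_Q(A+\kappa_0\e)\ge\mathsf h(U')-\tfrac12\EE\,E_Q(U';A+\kappa_0\e)\ge F_Q(A)+\frac{mp}2\Bigl(\log\frac1p-CM^2\Bigr).
\]
Choose $p$ so that the last bracket equals $1$. Concavity gives (iii) for all $\kappa\le\kappa_0$.
\end{proof}

The next proposition compares the posterior with the local free energies.

\begin{prop}\label{compare}
Let $f_1,\dots,f_J\in\cA$ and $\sigma>0$. For every sufficiently small $\eta$ there is a compact set $G\subset X$ with $|X\setminus G|<\eta$, on which the $D^kf_j$ exist and are continuous, and which has the following property.

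Cut $X$ into equal open cubes of sufficiently small side $\varrho$, and let $\cQ$ be the family of those that meet $G$. Choose any points $z_Q\in Q\cap G$, and put $A_{j,Q}=D^kf_j(z_Q)+\eta\e$. Then there are balls $V_j\subset\cA$ centered at the $f_j$ such that, for large $N$,
\begin{equation}\label{sandwich}
\log Z_N(V_j)-\sigma N\le\sum_{Q\in\cQ}F_Q(A_{j,Q})\le\log Z_N+\sigma N .
\end{equation}
In case (R), $Z_N(V_j)$ can be replaced by $\vol P_N(V_j)$.
\end{prop}

\begin{proof}
Fix $\tau\in(0,1)$ with $-\log(1-\tau)\le\sigma/2$. Let $c_0$ be the constant in Lemma~\ref{smoothing}, and take $\eta\le c_0\tau/2$. That lemma provides smooth functions $h_j$ associated with the $f_j$, whose exceptional sets have total measure less than $\eta/2$.

By (F2) and the theorems of Egorov and Lusin, we can choose $G$ in the interior of $X$, disjoint from these sets and from the data points, so that the Taylor expansions of the $f_j$ are uniform on $G$ and the $D^kf_j$ are continuous on $G$. For small $\varrho$, the doubled cubes $2Q$ lie in the interior of $X$ and contain no data point. Let $S$ be the set of free knots outside $\bigcup Q''$. Then $|S|\le C\eta N$ for large $N$. We fix $j$ and drop it from the notation.

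\medskip\noindent\emph{First inequality.} Let $T_Q$ be the Taylor polynomial of $f$ at $z_Q$, and let $\delta>0$. For small $\varrho$ we have $|f-T_Q|\le\delta\varrho^k$ on $2Q$. By (F1) and the shape constraint, there is a ball $V$ about $f$ such that
\[
|\tilde f-T_Q|\le2\delta\varrho^k\quad\text{on }Q\qquad(\tilde f\in V,\ Q\in\cQ).
\]
Take a smooth cutoff $0\le\chi_Q\le1$, supported in $Q'$ and equal to $1$ on $Q''$, whose derivatives of order $i\le2$ are at most $C(\eta\varrho)^{-i}$. We claim that
\[
w_Q=\chi_Q(\tilde f-T_Q)\in W_Q(A_Q)
\]
if $\delta$ is small in terms of $\eta$ and $R=\max_G|D^kf|$.

If $k=1$ and $x\le y$ are in $Q$, then $w_Q(y)-w_Q(x)\ge-Df(z_Q)\cdot(y-x)-C(\delta/\eta)|y-x|$, which proves the claim. If $k=2$, the function $\tilde f-T_Q+R|x|^2/2$ is convex. Its supporting planes, tested at distance $\sqrt\delta\varrho$, give $|\nabla(\tilde f-T_Q)|\le C(1+R)\sqrt\delta\varrho$ on $Q'$. Hence, in the sense of distributions,
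\[
D^2w_Q\succeq-D^2f(z_Q)-C(1+R)\bigl(\sqrt\delta/\eta+\delta/\eta^2\bigr)\e\succeq-A_Q .
\]

Let $v=\tilde f|_{\Delta_N}$, and let $u_Q$ be the restriction of $v-T_Q$ to $Q''$. In case (R), the claim gives $E_Q(u_Q;A_Q)=0$. In case (Cr), let $g$ be the interpolant of $v$ of smallest norm. Then $\chi_Q(g-T_Q)$ competes in the definition of $E_Q(u_Q;A_Q)$, and Lemma~\ref{energy} gives
\[
\sum_QE_Q(u_Q;A_Q)\le(1+\eta)\|v\|_N^2+O(1).
\]
We integrate over the coordinates in $S$ with Lemma~\ref{projection}, and over the $u_Q$ with \eqref{scaling} and the monotonicity of $F_Q$. The result is
\[
\log Z_N(V)\le\sum_QF_Q(A_Q)+C\sqrt\eta\,N+O(1).
\]
In case (R) the same bound holds for $\log\vol P_N(V)$.

\medskip\noindent\emph{Second inequality.} Put $A'_Q=(1-\tau)A_Q$. By Lemma~\ref{smoothing} and the continuity of $D^kh$, for small $\varrho$ we have $D^kh\succeq A'_Q+(c_0\tau/4)\e$ on $Q$. Suppose that each $w_Q$ has compact support in $Q$ and that $q_{A'_Q}+w_Q$ has the shape. Then
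\begin{equation}\label{glue}
h+\sum_Qw_Q+\sum_{t\in S}\xi_tb_t\in\cA\qquad\text{whenever }\max_t|\xi_t|\le c\tau .
\end{equation}
Indeed, the shape is a local property, and it holds near every point by \eqref{bump}. The bounds follow from \eqref{wbound} for small $\varrho$ and large $N$, and the data are untouched. As $\xi$ varies, the coordinates in $S$ sweep a cube of volume $(2c\tau)^{|S|}$ and the other coordinates do not move.

In case (Cr), given vectors $u_Q$ of finite energy, choose $w_Q$ and $g_Q$ that attain $E_Q(u_Q;A'_Q)$ to within $1$. The knot values $v$ of \eqref{glue} satisfy $\|v\|_N\le\|\sum g_Q\|_H+C|S|^{1/2}+O(1)$. By Lemma~\ref{energy},
\[
\|v\|_N^2\le(1+3\sqrt\eta)\sum_QE_Q(u_Q;A'_Q)+C\sqrt\eta\,N+O(1).
\]
Fubini's theorem and \eqref{scaling} give
\begin{equation}\label{lower}
\log Z_N\ge\sum_QF_Q(A'_Q)-C\bigl(\sqrt\eta+\eta\log(1/\tau)\bigr)N-o(N).
\end{equation}

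In case (R), apply Lemma~\ref{truncation} to each cube, with $A=A'_Q$ and $\delta=\eta/|\cQ|$. Add the sets $S_Q$ to $S$, so that still $|S|\le C\eta N$. For $u_Q\in\Omega_Q$, use in \eqref{glue} the functions $w_Q$ provided by that lemma. Then $\|v\|_N^2\le C\eta N+o(N)$, and Fubini's theorem gives \eqref{lower} again.

Finally, $F_Q(A'_Q)\ge F_Q(A_Q)-\sigma n_Q/2$ by Proposition~\ref{local}(i). Both inequalities in \eqref{sandwich} follow when $\eta$ is small.
\end{proof}

\subsection{Asymptotic analysis}

\begin{thm}[\textbf{Collapse of the constrained posterior}]\label{collapse}
Assume (H1), (H2), and either (R) or (Cr). For every $\delta>0$ there is $c(\delta)>0$ such that, for large $N$,
\[
\PP_N\bigl(\|Y^N-\bar y_N\|_{L^1}>\delta\bigr)\le e^{-c(\delta)N}.
\]
Consequently, for a Mat\'ern kernel, the posterior laws of $Y^N$ on $L^1(X)$ have a limit point other than a Dirac mass if and only if $\nu>k$.
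\end{thm}

\begin{proof}
Let $f,g\in\cA$ be distinct in $L^1$. We show that there are balls $V_f,V_g$ about them and $c'>0$ such that, for large $N$,
\begin{equation}\label{pair}
Z_N(V_f)\,Z_N(V_g)\le e^{-c'N}Z_N^2 .
\end{equation}

\noindent\emph{A third feasible function.} Put $\varphi=1/(d+1-q_\e)$, so that $1/(d+1)\le\varphi\le1$ on $X$. For $0<\varepsilon\le1/(8(b-a))$, define
\[
f_*=\frac{f+g}2+\varepsilon\varphi\,(f-g)^2 .
\]
The map $(s,t,z)\mapsto\frac{s+t}2+\varepsilon\frac{(s-t)^2}{d+1-z}$ is convex on $[a,b]^2\times[0,d]$ and nondecreasing in each variable. Since $f$, $g$ and $q_\e$ have the shape, so does $f_*$. Moreover $f_*$ lies between $f$ and $g$ at each point. Therefore $f_*\in\cA$.

Write $u=f-g$. At a point where $f$ and $g$ have Taylor expansions,
\begin{equation}\label{chain}
D^kf_*\succeq\alpha_0D^kf+\alpha_1D^kg+\varepsilon\varphi^2u^2\,\e,\qquad
\alpha_0=\tfrac12+2\varepsilon\varphi u,\quad \alpha_1=\tfrac12-2\varepsilon\varphi u .
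\end{equation}
For $k=1$ this is an equality. For $k=2$ the difference of the two sides is $2\varepsilon\varphi\,\xi\xi^\top$ with $\xi=\nabla u+\varphi u\nabla q_\e$.

\medskip\noindent\emph{Gain and loss.} Choose $R\ge b-a$ and a set $G_0$ of positive measure on which $|u|\ge1/R$ and $|D^kf|,|D^kg|\le R$. Apply Proposition~\ref{compare} to $f,g,f_*$ with $\eta<|G_0|/2$. Take $z_Q\in G_0$ whenever $Q$ meets $G\cap G_0$. These cubes have total volume at least $|G_0|/2$.

On every cube, \eqref{chain} and Proposition~\ref{local}(i),(ii) give
\[
F_Q(A_{f_*,Q})\ge\tfrac12F_Q(A_{f,Q})+\tfrac12F_Q(A_{g,Q})-C\varepsilon^2n_Q .
\]
On the cubes with $z_Q\in G_0$, the last term of \eqref{chain} and Proposition~\ref{local}(iii) allow us to add $c'_R\,\varepsilon n_Q$ to the right side, with $c'_R>0$. Summing and using \eqref{sandwich}, we obtain
\[
\log Z_N+\sigma N\ge\tfrac12\log Z_N(V_f)+\tfrac12\log Z_N(V_g)-\sigma N+\bigl(c''_R|G_0|\,\varepsilon-C\varepsilon^2\bigr)N .
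\]
The constants $c''_R>0$ and $C$ do not depend on $\varepsilon$ or $\sigma$. Choose $\varepsilon$ so that the last bracket is positive, and then choose $\sigma$ smaller than a quarter of it. This proves \eqref{pair}.

\medskip\noindent\emph{Conclusion.} The set of pairs $(f,g)\in\cA^2$ with $\|f-g\|_{L^1}\ge\delta/3$ is compact, so it is covered by finitely many products $V_f\times V_g$. By \eqref{pair}, two independent posterior draws are at distance $\delta/3$ or more with exponentially small probability. By Fubini's theorem, some ball of radius $\delta/3$ then has exponentially small complement under $\PP_N$. The mean $\bar y_N$ is within $\delta/3+o(1)$ of its center, which proves the inequality.

As $\cA$ is compact, every limit point of the laws of $Y^N$ is a Dirac mass. Proposition~\ref{smooth} covers the case $\nu>k$.
\end{proof}

In the rough case the kernel disappears from the limit. Let $\mathbb U_N$ be the uniform distribution on $P_N$, and let $m_N$ be the mean of the extension $Y^N$ under $\mathbb U_N$. Neither depends on $K$.

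\begin{thm}[\textbf{The Bayes estimator forgets the kernel}]\label{forget}
Assume (H1), (H2) and (R). Then $\|\bar y_N-m_N\|_{L^1}\to0$. For every $\delta>0$, the probability $\PP_N(\|Y^N-m_N\|_{L^1}>\delta)$ is exponentially small in $N$.
\end{thm}

\begin{proof}
By the last sentence of Proposition~\ref{compare}, the proof of \eqref{pair} gives
\[
\vol P_N(V_f)\,\vol P_N(V_g)\le e^{-c'N}Z_N^2\le e^{-c'N}(\vol P_N)^2 .
\]
Hence $\mathbb U_N$ concentrates exponentially about $m_N$, as in Theorem~\ref{collapse}.

Next, fix $\sigma>0$. By Proposition~\ref{compare} and compactness, $\cA$ is covered by finitely many balls $V$ with $\vol P_N(V)\le e^{2\sigma N}Z_N$ for large $N$. It follows that $\vol P_N\le e^{o(N)}Z_N$. The density of the knot values under $\PP_N$ with respect to $\mathbb U_N$ is at most $\vol P_N/Z_N\le e^{o(N)}$. So the concentration about $m_N$ passes to $\PP_N$, and the means are close.
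\end{proof}

In dimension one the limit can be computed.

\begin{thm}\label{dimone}
Let $d=1$ and assume (H1), (H2) and (R). Suppose that the empirical distribution of the knots converges weakly to $\rho(x)\,dx$. Then
\[
\Ent(f)=\int_0^1\rho(x)\log f^{(k)}(x)\,dx
\]
has a unique maximizer $h_{ent}$ in $\cA$, up to null sets, and $\bar y_N\to h_{ent}$ in $L^1$. If $f\in\cA$ and $s<\Ent(h_{ent})-\Ent(f)$, then some ball $V$ about $f$ satisfies $\PP_N(Y^N\in V)\le e^{-sN}$ for large $N$.
\end{thm}

\begin{proof}
By (H2), $\rho$ is bounded above and below. By \eqref{weighted} below, $\log(1+f^{(k)})$ is integrable for every $f\in\cA$. Since $E_Q$ takes only the values $0$ and $\infty$, identity \eqref{scaling} reads $F_Q(A)=F_Q(1)+n_Q\log A$. Apply Proposition~\ref{compare} to $f$ and to some $g\in\cA$ with $\Ent(g)>-\infty$. The terms $F_Q(1)$ cancel, and
\[
\limsup_N\frac1N\log\PP_N(Y^N\in V)\le2\sigma+\sum_Q\Bigl(\int_{Q''}\rho\Bigr)\log\frac{f^{(k)}(z_Q)+\eta}{g^{(k)}(z_Q)+\eta}.
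\]
As $\varrho\to0$, the sum differs by $o(1)$ from the integral of $\rho\log\frac{f^{(k)}+\eta}{g^{(k)}+\eta}$ over $G\cap\bigcup Q''$. The complement of this set has measure at most $3\eta$, so its contribution tends to $0$ with $\eta$. By monotone convergence, the integral over $[0,1]$ tends to $\Ent(f)-\Ent(g)$. This proves the last assertion with any such $g$ in place of $h_{ent}$.

If $f$ is a limit point of $(\bar y_N)$, then by Theorem~\ref{collapse} every ball about $f$ has probability tending to one along a subsequence. Hence $f$ maximizes $\Ent$. If $f$ and $g$ are both maximizers, strict concavity of the logarithm gives $f^{(k)}=g^{(k)}$ almost everywhere. Then \eqref{chain} gives $\Ent(f_*)>\Ent(f)$ unless $f=g$ almost everywhere. The maximizer is thus unique, and $\bar y_N$ converges to it.
\end{proof}

\paragraph{Comments}
The solution $h_{opt}$ depends on the kernel and not on the knots. In the rough case the opposite is true of the Bayes estimator, asymptotically. Theorem~\ref{forget} covers the Mat\'ern $1/2$ kernel under monotonicity and the Mat\'ern $3/2$ kernel under convexity. The critical case includes Whittle's kernel $\nu=1$ under monotonicity, the stationary analogue of the planar thin plate spline.

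Noisy observations are ignored altogether. Take $n=0$ and observe $Y$ at $m$ of the knots, with bounded responses and Gaussian errors of fixed variance. Up to a constant factor, the likelihood lies between $e^{-C'm}$ and $1$ on $P_N$. If $m=o(N)$, Theorem~\ref{collapse} shows that the posterior mean and the prior mean have the same asymptotic behaviour in $L^1$, whatever the responses are.

\subsection{Technical lemmas}\label{tech}

\begin{lem}\label{osc}
Let $f$ have the shape near the ball $B(x,4d\rho)$. Let $p_x$ be the constant $f(x)$ if $k=1$, and a supporting affine function at $x$ if $k=2$. Then
\[
\sup_{B(x,\rho)}|f-p_x|\le C\rho^{k-d}\mu_f(B(x,4d\rho)).
\]
\end{lem}

\begin{proof}
For $k=1$, the values of $f$ on $B(x,\rho)$ lie between its means over $x-[\rho,2\rho]^d$ and $x+[\rho,2\rho]^d$. Slide the first cube to the second in the direction $(1,\dots,1)$. The derivative of $f$ in this direction is $\mu_f$, and the bound follows.

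For $k=2$, the function $f-p_x$ is convex, nonnegative and zero at $x$. Its mean $m(s)$ over the sphere of radius $s$ about $x$ is convex in $s$, with $m(0)=0$. Hence $m(2\rho)\le2\rho\,m'(2\rho+)\le C\rho^{2-d}\mu_f(B(x,3\rho))$. By the Poisson formula, $f-p_x\le Cm(2\rho)$ on $B(x,\rho)$.
\end{proof}

\begin{lem}\label{projection}
Let $0<\eta<1$. For large $N$, every $S\subset\Delta_N$ with $|S|\le\eta N$ satisfies
\[
\vol\{f|_S:f\in\cC\}\le e^{C\sqrt\eta\,N}.
\]
\end{lem}

\begin{proof}
Integrating $\partial_j^kf$ by parts against $(x_j(1-x_j))^k$ gives
\begin{equation}\label{weighted}
\int\operatorname{dist}(x,\partial X)^k\,d\mu_f(x)\le C\qquad(f\in\cC).
\end{equation}
Put $d_t=\operatorname{dist}(t,\partial X)+\ell$. We claim that, for $f,g\in\cC$,
\begin{equation}\label{discrete}
\sum_{t\in\Delta_N}d_t^k\,|f(t)-g(t)|\le CN\bigl(\|f-g\|_{L^1}+\ell^k\bigr).
\end{equation}
A knot within $8d\ell$ of $\partial X$ contributes at most $C\ell^k$. At any other knot, Lemma~\ref{osc} shows that $f(t)$ differs from the mean of $f$ over $B(t,\ell)$ by at most $C\ell^{k-d}\mu_f(B(t,4d\ell))$, and likewise for $g$. These balls have bounded overlap, so \eqref{weighted} gives \eqref{discrete}.

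The class $\cC$ can be covered by $\exp(C\epsilon^{-d/k})$ balls of radius $\epsilon$ in $L^1$. For $k=1$ this is proved in \cite{GW} (it is classical if $d=1$), and for $k=2$ in \cite{GS}. Take $\epsilon=\ell^k/\eta$, which gives at most $\exp(C\sqrt\eta N)$ balls. By \eqref{discrete}, the restrictions to $S$ of the functions in one ball lie in a weighted $\ell^1$ ball of volume
\[
\frac{(CN/\eta)^{|S|}}{|S|!}\prod_{t\in S}d_t^{-k}.
\]
The first factor is at most $(C/\eta^2)^{\eta N}$. Since $\sum_td_t^{-1/2}\le CN$, the Cauchy--Schwarz inequality gives $\sum_{t\in S}\log(1/d_t)\le4\sum_{t\in S}d_t^{-1/4}\le C\sqrt\eta N$.
\end{proof}

\begin{lem}\label{smoothing}
There is $c_0>0$ with the following property. For $f\in\cA$, $\tau\in(0,1)$ and $\delta>0$, there is $h\in C^\infty(X)\cap\cI$ such that
\[
a+c_0\tau\le h\le b-c_0\tau,\qquad D^kh\succeq c_0\tau\e\quad\text{on }X,
\]
and $D^kh\succeq(1-\tau)D^kf+c_0\tau\e$ outside a set of measure less than $\delta$.
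\end{lem}

\begin{proof}
We first make $f$ continuous at the data points. Let $M$ be large. If $k=1$, put $\tilde f=\max(f_-,\min(f,f_+))$, where
\[
f_+(x)=\min_i\bigl(y_i+M|(x-x^{(i)})_+|\bigr),\qquad f_-(x)=\max_i\bigl(y_i-M|(x^{(i)}-x)_+|\bigr).
\]
The functions $f_\pm$ are monotone and continuous, and they interpolate the data. If $k=2$, let $\tilde f$ be the maximum of $f$ and of the functions $y_i-M|x-x^{(i)}|_1$, for those $x^{(i)}$ that are vertices. These functions are affine on $X$, and a bounded convex function is upper semicontinuous at a vertex. In both cases $\tilde f\in\cA$ is continuous at the data points, and $\tilde f=f$ outside a closed set whose measure tends to $0$ as $M\to\infty$.

Let $\phi$ be a smooth probability density supported in the interior of $X$, and put $f_s(x)=\int\tilde f((1-s)x+sz)\phi(z)\,dz$. Then $f_s\in\cC\cap C^\infty(X)$. As $s\to0$, we have $f_s(x^{(i)})\to y_i$, and $D^kf_s\to D^k\tilde f$ almost everywhere by (F2).

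Choose $c_0$ so that $a+3c_0\le f_0\le b-3c_0$ and $D^kf_0\succeq3c_0\e$. Let $h$ be $(1-\tau)f_s+\tau f_0$ plus a linear combination of $n$ fixed smooth functions that restores the data. The coefficients tend to $0$ with $s$, so $h$ has the required properties for small $s$.
\end{proof}

\begin{lem}\label{energy}
Assume (Cr). Fix $M$, a finite family of disjoint cubes $Q$, polynomials $T_Q$, and smooth cutoffs $0\le\chi_Q\le1$ supported in $Q'$. Let $g,g_Q\in H$ be bounded by $M$ on $\Delta_N$, with $g_Q=0$ outside $Q'$. Then, for large $N$ and uniformly in these functions,
\[
\sum_Q\|\chi_Q(g-T_Q)\|_H^2\le(1+\eta)\|g\|_H^2+O(1),\qquad
\Bigl\|\sum_Qg_Q\Bigr\|_H^2\le(1+\eta)\sum_Q\|g_Q\|_H^2+O(1).
\]
\end{lem}

\begin{proof}
We have $\|g\|_H=\|Jg\|_{L^2(\R^d)}$, where $J$ is a constant times the Fourier multiplier $(\theta^{-2}+|\omega|^2)^{r/2}$. We first show that for each $\epsilon>0$ there is $C_\epsilon$ with
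\begin{equation}\label{ehrling}
\sum_Q\|\chi_Qg\|_H^2\le(1+\epsilon)\|g\|_H^2+C_\epsilon\|g\|_{L^2(X)}^2\qquad(g\in H).
\end{equation}
Otherwise there are $g_m$ with $\sum_Q\|\chi_Qg_m\|_H^2=1$, $\|g_m\|_H^2\le1/(1+\epsilon)$ and $g_m\to0$ in $L^2(X)$. A subsequence has a weak limit, which vanishes on $X$. Subtracting it does not change $\chi_Qg_m$ and does not increase $\limsup\|g_m\|_H$. So we may assume that $g_m\to0$ weakly. The commutator $J\chi_Q-\chi_QJ$ has order $r-1$ and decays rapidly in space, so it is compact from $H$ to $L^2$. Therefore
\[
1=\sum_Q\|\chi_QJg_m\|_{L^2}^2+o(1)\le\frac1{1+\epsilon}+o(1),
\]
a contradiction.

Next, the kernel of $J^2$ is smooth off the diagonal, and the cubes $Q'$ are at positive distance from each other. So the cross terms in $\|\sum g_Q\|_H^2$ are bounded by a constant times $\sum\|g_Q\|_{L^2}^2$.

Finally, the unit ball of $H$ is equicontinuous, so $\sup_X|g|\le M+o(1)\|g\|_H$ as $N\to\infty$, and likewise for $g_Q$. This absorbs the $L^2$ terms in both estimates. The fixed functions $\chi_QT_Q$ are absorbed by $(x+y)^2\le(1+\epsilon)x^2+(1+1/\epsilon)y^2$.
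\end{proof}

The last lemma is a discrete form of Lipschitz truncation \cite{AF} that preserves the shape.

\begin{lem}\label{truncation}
Assume (R), and fix $Q$, $\eta$, $A\in\Lambda$ and $\delta>0$. For large $N$ there are a set $S_Q\subset\Delta_N\cap Q''$ with $|S_Q|\le\delta N$, and a convex set $\Omega_Q$ of vectors indexed by the other knots of $Q''$, such that:
\begin{itemize}
\item[(i)] $\log\vol\Omega_Q\ge F_Q(A)-\delta N$;
\item[(ii)] each element of $\Omega_Q$ is the restriction of a function $\tilde w$ with compact support in $Q$, such that $q_A+\tilde w$ has the shape and $\|\tilde w|_{\Delta_N}\|_N^2=o(N)$, uniformly over $\Omega_Q$.
\end{itemize}
\end{lem}

\begin{proof}
Constants in this proof may depend on $Q$, $\eta$ and $A$. For $w\in W_Q(A)$, put $f=q_A+w$ and
\[
\Gamma(w)=\{x\in\R^d:\mu_f(B(x,\rho))\le M\rho^d\text{ for all }\rho\ge\ell\}.
\]
By \eqref{wbound}, for large $M$ this set contains the complement of a fixed compact subset of $Q$. If a knot $t$ is not in $\Gamma(w)$, the maximal function of $\mu_f|_Q$ exceeds $cM$ on $B(t,\ell)$. By the weak $(1,1)$ inequality and (H2), there are at most $CN/M$ such knots.

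For $S\subset\Delta_N\cap Q''$ with $|S|\le CN/M$, consider the restrictions of those $w$ for which $\Gamma(w)$ contains all other knots of $Q''$. They form a convex set, and these sets cover a set of volume $e^{F_Q(A)}$. There are at most $\exp(CN/\sqrt M)$ choices of $S$. Let $S_Q$ be the choice that gives the largest volume, and let $\Omega_Q$ be the projection of the corresponding set on the coordinates outside $S_Q$. Its projection on $S_Q$ has volume at most $\exp(CN/\sqrt M)$, by Lemma~\ref{projection} applied to $q_A+w$ with suitable bounds. This proves (i) when $M$ is large.

For (ii), let $x\in\Gamma(w)$. By Lemma~\ref{osc}, for all $y\in\R^d$,
\[
f(y)\le p_x(y)+C_1M\bigl(|y-x|^k+\ell^k\bigr).
\]
If $k=1$, monotonicity allows us to replace $|y-x|$ by $|(y-x)_+|$, and we do so. Let $f^*$ be the infimum of the right side over $x\in\Gamma(w)$ if $k=1$, and the convex envelope of this infimum if $k=2$. Then $f^*$ has the shape, $f^*\ge f$ everywhere, and $f^*\le f+C_1M\ell^k$ on $\Gamma(w)$. Also $|D^kf^*|\le CM$ in the sense of distributions. For $k=2$ this holds because an upper bound on second differences is preserved by infima and by convex envelopes.

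The function $\tilde f=\max(f,f^*-C_1M\ell^k)$ has the shape, equals $f$ on $\Gamma(w)$, and is within $C_1M\ell^k$ of $f^*$. Put $\tilde w=\tilde f-q_A$. It has compact support in $Q$ and agrees with $w$ at the knots of $Q''$ outside $S_Q$.

Convolve $\tilde w$ with an even mollifier at scale $\ell$. The result is within $CM\ell^k$ of $\tilde w$, and its derivatives of order $j\ge k$ are $O(M\ell^{k-j})$. Correct its knot values with bumps, whose coefficients are $O(M)$. By interpolation and \eqref{bump}, the resulting interpolant $g$ satisfies
\[
\|g\|_H^2\le CM^2\bigl(1+\ell^{2k-2r}\bigr)=CM^2\bigl(1+N\ell^{\,d+2k-2r}\bigr)=o(N),
\]
because $r<k+d/2$.
\end{proof}

\section{Numerical illustration}\label{sec4}

Both examples are one-dimensional, and all the values below come from closed formulas.

Take first the cubic spline prior, whose RKHS norm is $\|g\|_H^2=g(0)^2+g(1)^2+\int_0^1(g'')^2$. It satisfies (R) for $k=2$. We impose convexity at the dyadic knots, with data $y(0)=y(1)=1$ and $y(1/2)=0$. The bounds $a=-2$ and $b=2$ are then inactive. Put $z=2\min(x,1-x)$.

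The natural cubic spline through the data is convex, so it solves $(P)$:
\[
h_{opt}=1-\tfrac32z+\tfrac12z^3,\qquad h_{opt}''=12z .
\]
It is also the unconstrained posterior mean, and its knot values are the mode of $\PP_N$ for every $N$. The Bayes estimator nevertheless converges to
\[
h_{ent}=1-z+z\log z,\qquad h_{ent}''=4/z .
\]
Indeed, every $g\in\cA$ satisfies $\int g''/h_{ent}''\le\frac12(g(0)-2g(\frac12)+g(1))=1$. Jensen's inequality then gives $\Ent(g)\le\Ent(h_{ent})$, and Theorem~\ref{dimone} applies.

\begin{center}
\begin{tabular}{l|cccc}
$x$ & $0.05$ & $0.10$ & $0.25$ & $0.40$\\ \hline
mode, $h_{opt}$ & $0.8505$ & $0.7040$ & $0.3125$ & $0.0560$\\
limit of the mean, $h_{ent}$ & $0.6697$ & $0.4781$ & $0.1534$ & $0.0215$
\end{tabular}
\end{center}

Here $\Ent(h_{ent})-\Ent(h_{opt})=2-\log3>0.9$. A fixed $L^1$ neighbourhood of the mode thus has posterior probability at most $e^{-0.9N}$ for large $N$.

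Take now $k=1$, any kernel satisfying (R), and data that include both endpoints. By Jensen's inequality, $h_{ent}'$ is proportional to $\rho$ between consecutive data points. With equally spaced knots the limit is the piecewise linear interpolant. More generally, let $f\in\cA$ be any $C^1$ function with $f'>0$, and choose knots with density proportional to $f'$. The posterior then concentrates on $f$. Every such interpolant is therefore the limit of the Bayes estimators for a suitable choice of knots.

\section{Conclusion}

For Mat\'ern priors, the discretized posterior under monotonicity or convexity has a nondegenerate limit exactly when the smoothness exceeds the order of the constraint. At or below this threshold, refining the knots makes the posterior uncertainty vanish although no data are added. Strictly below it, the Bayes estimator is determined by the constraint polytope and not by the kernel. Convergence of the mode to $h_{opt}$ therefore does not suffice to give $h_{opt}$ a Bayesian meaning.

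Some questions remain open. The rate $c(\delta)$ in Theorem~\ref{collapse} is not explicit, and we have not identified the limit when $d\ge2$ or $\nu=k$. For tensor products of Mat\'ern kernels, assumption (R) covers $\nu<k/d$, but our proof does not reach the range $k/d\le\nu\le k$ when $d\ge2$.

\end{document}
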